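# Tight approximation ratios for fair allocation with conflict graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed number $k$ of agents with additive profits share indivisible items. Each bundle must be independent in a given conflict graph, and the smallest profit is to be maximized. We determine the best approximation ratio that holds for all $k$ on perfect conflict graphs. Ratio $4+\varepsilon$ is achievable on every graph class where a maximum weight independent set can be found in polynomial time. Under the Small Set Expansion Hypothesis, ratio $4-\varepsilon$ is NP-hard already on comparability graphs, for all sufficiently large fixed $k$. On bipartite graphs the threshold is $2$. We also treat three classes left open by Chiarelli et al. The problem is strongly NP-hard on chordal bipartite graphs for $k\ge2$ and on planar bipartite graphs for $k\ge3$. For two agents on a square grid it has no pseudo-polynomial algorithm unless FPT = W[1]. It has one on interval bigraphs given with a model.

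## 1 Introduction

A basic way to divide indivisible items fairly is to make the worst-off agent as well off as possible. If the number of agents is constant and every bundle is allowed, dynamic programming solves this problem to any desired accuracy.

Often, however, certain pairs of items cannot go to the same agent, for instance two tasks that overlap in time. Chiarelli, Krnc, Milanič, Pferschy, Pivač and Schauer [9] modelled such pairs by a *conflict graph* and asked how its structure governs the complexity of the problem. They gave approximation schemes for several classes, proved strong NP-hardness for bipartite graphs, and excluded any constant ratio for general graphs.

This leaves the classes on which the problem is easy for one agent and hard for several, above all the perfect graphs. We show that on these classes the competition between agents costs a factor of four, however many agents there are, and that this factor cannot be lowered.

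### 1.1 Problem definitions

A *partial $k$-coloring* of a graph $G$ is a tuple $(X_1,\dots,X_k)$ of disjoint independent sets. Given profit functions $p_1,\dots,p_k$, its *satisfaction level* is $\min_j p_j(X_j)$, where $p_j(X)=\sum_{v\in X}p_j(v)$. The following problem was introduced in [9].

> **Fair $k$-Division Under Conflicts**
> **Input:** A graph $G=(V,E)$ and functions $p_1,\dots,p_k:V\to\mathbb Z_{\ge0}$.
> **Task:** Find a partial $k$-coloring whose satisfaction level is largest.

Throughout, $k$ is a constant. We shorten the name to Fair $k$-Division. The decision version asks whether a given level $q$ can be reached. An *$\alpha$-approximation* is a polynomial-time algorithm that reaches at least $1/\alpha$ of the optimum. The case $k=1$ is Weighted Independent Set (WIS).

### 1.2 Our goal and contributions

Our goal is to find how much harder Fair $k$-Division is to approximate than WIS.

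**Main Theorem.** *Let $\varepsilon>0$.*

1. *If WIS has a $\rho$-approximation on a graph class, then for every $k$, Fair $k$-Division has a $(4\rho+\varepsilon)$-approximation on that class. In particular, ratio $4+\varepsilon$ is achievable on perfect graphs. On bipartite graphs, ratio $2+\varepsilon$ is achievable.*
2. *Assume the Small Set Expansion Hypothesis. For all sufficiently large $k$, ratio $4-\varepsilon$ is NP-hard on comparability graphs, and ratio $2-\varepsilon$ is NP-hard on bipartite graphs.*

The main work is the lower bound. In Section 2.1 we prove a hardness result for layered posets. In Section 2.2 we turn it into a hierarchy of agents, each of whom is forced to take items that the next ones need. The matching upper bound in Section 4 applies the theorem of Marcus, Spielman and Srivastava [19] that solved the Kadison–Singer problem.

Sections 2.3 and 3 concern exact algorithms. The conclusions of [9] ask about convex bipartite graphs, interval bigraphs, chordal bipartite graphs and planar bipartite graphs. The first class was settled in [10], and we treat the other three.

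| Conflict graphs | Result | Statements |
|---|---|---|
| perfect, comparability | threshold $4$ as $k$ grows (lower bound under SSEH) | 3, 13 |
| bipartite | threshold $2$ as $k$ grows (lower bound under SSEH) | 4, 14 |
| chordal bipartite | strongly NP-complete for $k\ge2$ | 6 |
| square grids, $k=2$ | not pseudo-polynomial unless FPT = W[1] | 7 |
| planar bipartite | strongly NP-complete for $k\ge3$ | 8 |
| interval bigraphs with a model | pseudo-polynomial | 10 |

### 1.3 Overview of related work

Without conflicts and with $k$ in the input, our problem is the Santa Claus problem [3]. It has an $O(n^{\varepsilon})$-approximation [7], and polylogarithmic ratios were recently excluded under a form of the Exponential Time Hypothesis [1]. For constant $k$ and monotone submodular profits, ratio $e/(e-1)+\varepsilon$ is achievable [8]. This does not cover conflicts, since the best profit of an independent subset of a bundle is not submodular.

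With conflicts, approximation schemes are known for chordal graphs, cocomparability graphs and bounded treewidth [9], and for convex bipartite graphs, bounded clique-width and bounded tree-independence number [10]. Envy-based and share-based notions of fairness are studied in [12, 15].

The closest result to ours is due to Doron-Arad and Shachnai [11]. They found the threshold $2$ for one independent set with a budget in bipartite and perfect graphs, also under the Small Set Expansion Hypothesis. In our problem the two classes have different thresholds.

Our poset problem is a many-layer relative of the biclique problems of Bansal and Khot [2] and Manurangsi [18]. Bazzi and Norouzi-Fard [4] proposed a similar many-layer statement as a hypothesis. Sampling about $1/\delta$ vertices to meet a hidden set of measure $\delta$ is an idea from [20, 21], and leaving a small fraction of coordinates free is an idea from [2]. Our soundness proof uses an entropy argument in place of an invariance principle. The way the constant $4$ arises resembles a construction for independent transversals in [13].

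### 1.4 Definitions and notation

We write $[n]=\{1,\dots,n\}$ and $Q=\max_j p_j(V)$. An algorithm is *pseudo-polynomial* if its running time is polynomial in $|V|$ and $Q$.

The *comparability graph* of a strict partial order joins $x$ and $y$ if $x<y$ or $y<x$. Such graphs are perfect, and WIS is polynomial on perfect graphs [14]. A set $D$ is a *down-set* if $x<y$ and $y\in D$ imply $x\in D$.

A bipartite graph is *chordal bipartite* if all its induced cycles have length four. It is an *interval bigraph* if its vertices can be given closed intervals so that two vertices on opposite sides are adjacent exactly when their intervals meet.

## 2 Hardness results

As in [9], hardness passes from $k$ agents to $k+1$. One adds an isolated item of large profit for the new agent and profit zero for the others. We use this without further comment.

### 2.1 General hardness results

For a regular graph with vertex set $W$, let $e(A,B)$ be the probability that a uniformly random oriented edge starts in $A$ and ends in $B$.

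**Small Set Expansion Hypothesis (SSEH)** [20]. *For every $\eta>0$ there is $\delta>0$ such that, for regular graphs, it is NP-hard to distinguish between two cases.*

- *Yes: some set $S$ of $\delta|W|$ vertices has $e(S,S)\ge(1-\eta)\delta$.*
- *No: every set $S$ of $\delta|W|$ vertices has $e(S,S)\le\eta\delta$.*

A random choice of $S$ shows that the No case requires $\delta\le\eta+1/|W|$. Since small graphs can be handled directly, we may assume that $\delta\le2\eta$ and that $\delta|W|$ is an integer at least $2$.

In the No case, for every $M\ge1$ and every $z:W\to[0,1]$ of mean at most $M\delta$, a random oriented edge $uv$ satisfies

$$\mathbb E[z(u)z(v)]\le15M^2\eta\delta. \tag{1}$$

Indeed, $z/M$ is a convex combination of indicators of sets of size at most $\delta|W|$. The union of two such sets $A,B$ splits into six parts of size at most $\delta|W|/2$. Applying the No condition to the $15$ unions of two parts gives $e(A,B)\le15\eta\delta$. Now (1) follows by bilinearity.

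The next lemma is the core of the soundness proof. It says that two choices per coordinate suffice to steer a random sequence into any large symmetric set.

**Lemma 1.** *For all $0<\beta\le1/2$ and $C\ge1$ there is $K\ge1$ with the following property. Let $m,r$ be positive integers with $m\le Cr$. Let $(a,b)$ be a random pair of elements of a finite set $\Omega$, where $a$ has law $\nu$. Suppose that*

$$\Pr[a\in Z\text{ and }b\in Z]\le\frac{\beta}{3m}\quad\text{whenever }\nu(Z)\le \frac Kr. \tag{2}$$

*Let $A\subseteq\Omega^{m+r}$ be invariant under permutations of coordinates, with $\nu^{m+r}(A)\ge\beta$. Draw $m$ independent copies of $(a,b)$. With probability greater than $1-\beta$, one can choose an element from each pair so that the resulting sequence extends to a member of $A$.*

*Proof.* Put $\Lambda=3e^{2C}\ln(1/\beta)/\beta$ and $K=7\Lambda$. For a sequence $\mathbf x\in\Omega^t$, let $P(\mathbf x)$ be the probability that appending $m+r-t$ independent samples of $\nu$ gives a member of $A$.

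We reveal the pairs one by one. Suppose that $\mathbf x$ has been chosen from the first $t<m$ pairs and that $P(\mathbf x)>0$. Set

$$\Lambda_t=\ln\frac1{P(\mathbf x)},\qquad g(\omega)=\frac{P(\mathbf x,\omega)}{P(\mathbf x)},\qquad Z=\{\omega:g(\omega)<1/2\}.$$

Condition the random completion of $\mathbf x$ on giving a member of $A$. Its law has relative entropy $\Lambda_t$ with respect to the product measure. It has more than $r$ coordinates, and by symmetry each has density $g$ with respect to $\nu$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Hence the nonnegative function $\psi(x)=x\ln x-x+1$ satisfies

$$\mathbb E_\nu\,\psi(g)\le\Lambda_t/r. \tag{3}$$

Since $\psi$ decreases on $[0,1]$ and $\psi(1/2)>1/7$, we get $\nu(Z)\le7\Lambda_t/r$.

From the next pair $(a,b)$, choose $a$ if $a\notin Z$, and otherwise choose $b$ if $b\notin Z$. If both lie in $Z$, the process *fails*. In that case we formally set $\Lambda_{t'}=\Lambda_t+\ln2$ for all $t'>t$. In all three cases,

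$$0\le\Lambda_{t+1}\le\Lambda_t-\ln\max\{g(a),1/2\}.$$

For all $x\ge0$ we have

$$-\ln\max\{x,1/2\}\le1-x+2\psi(x).$$

On $[1/2,\infty)$ this holds because the two sides have the same value and derivative at $1$, and their second derivatives satisfy $1/x^2\le2/x$. On $[0,1/2]$ the left side is constant and the right side is decreasing.

Using $\mathbb E_\nu g=1$ and (3), the conditional expectation of $\Lambda_{t+1}$ is at most $(1+2/r)\Lambda_t$. Thus $(1+2/r)^{-t}\Lambda_t$ is a nonnegative supermartingale starting at a value of at most $\ln(1/\beta)$. Since $(1+2/r)^m\le e^{2C}$, the maximal inequality gives

$$\Pr[\Lambda_t>\Lambda\text{ for some }t\le m]\le\beta/3.$$

While $\Lambda_t\le\Lambda$, we have $\nu(Z)\le K/r$, so by (2) the next step fails with probability at most $\beta/(3m)$. The total failure probability is at most $2\beta/3$. Without failure, the final sequence has $P(\mathbf x)>0$ and so extends to a member of $A$. ∎

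A *layered poset of height $H$* is a finite poset partitioned into layers $U_0,\dots,U_H$, such that $x<y$ implies that $x$ lies in a strictly lower layer than $y$. Each layer $U_h$ carries a rational probability measure $\mu_h$. We write $\mu_h(D)$ for $\mu_h(D\cap U_h)$.

**Theorem 2.** *Assume SSEH. For all integers $H,N\ge1$ and all $\xi,\gamma\in(0,1)$, it is NP-hard to distinguish between the following cases for a layered poset of height $H$.*

- **(Y)** *There are down-sets $D_1,\dots,D_N$ such that for every $h$, every $J\subseteq[N]$ and every $j\in[N]\setminus J$,*
$$\mu_h\Big(\bigcap_{i\in J}D_i\setminus D_j\Big)\ge(1-\gamma)\,\xi(1-\xi)^{|J|}.$$
- **(N)** *Whenever $h<h'$, $A\subseteq U_h$, $B\subseteq U_{h'}$ and $\mu_h(A),\mu_{h'}(B)\ge\gamma$, there are $x\in A$ and $y\in B$ with $x<y$.*

*Proof.* Fix $0<\beta\le1/2$. We first build a poset with two properties. In the Yes case, one down-set $D$ satisfies $|\mu_h(D)-(1-\xi)|\le\beta$ for all $h$. In the No case, (N) holds with $\beta$ in place of $\gamma$.

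*Parameters.* Let $\lambda=\ln(1/\xi)$, $\sigma=\beta/(2H)$ and $C=(\lambda+1)/\sigma+H$. Take $K$ from Lemma 1 and put $M=K/\sigma$. Choose $\eta$ sufficiently small in terms of these constants, and take $\delta$ from SSEH. Set

$$r=\lceil\sigma/\delta\rceil,\qquad n_h=\lceil\lambda/\delta\rceil+(H-h)r.$$

Then $n_h\le Cr$ and $n_h\delta\le2C$.

*Construction.* Take an instance of SSEH with vertex set $W$. A random *block* of depth $0$ rooted at $v$ is the vertex $v$ itself. To generate a block of depth $h+1$ rooted at $v$, choose a random neighbor $v'$ of $v$, and concatenate independent blocks of depth $h$ rooted at $v$ and at $v'$. Let $\nu_h$ be the law on $W^{2^h}$ of a block of depth $h$ with a uniform root. Both halves of a sample of $\nu_{h+1}$ have law $\nu_h$.

The layer $U_h$ consists of all sequences of $n_h$ blocks from $W^{2^h}$, with measure $\mu_h=\nu_h^{n_h}$. For $x\in U_h$ and $y\in U_{h'}$ with $h<h'$, put

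$$x<y\iff\text{every block of }y\text{ contains all vertices of some block of }x.$$

This relation is transitive. All parameters are constants, so the construction takes polynomial time.

*The Yes case.* Let $D$ consist of the elements having a block with all its vertices in $S$. This is a down-set.

Let $\delta_h$ be the probability that a sample of $\nu_h$ lies inside $S$. The sample is generated by a tree of $2^h-1$ edges, each of which is a uniformly random oriented edge. If the root is in $S$ and some vertex is not, then one of these edges leaves $S$. Each does so with probability at most $\eta\delta$. Hence $(1-2^H\eta)\delta\le\delta_h\le\delta$.

Now $1-\mu_h(D)=(1-\delta_h)^{n_h}=e^{-\lambda_h}$, where

$$\lambda(1-2^H\eta)\le\lambda_h\le\frac{\lambda+\beta/2+2(H+1)\eta}{1-2\eta}.$$

For small $\eta$ this gives $|\lambda_h-\lambda|\le\beta$, and so $|\mu_h(D)-(1-\xi)|\le\beta$.

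*The No case.* Let $h<H$ and let $A\subseteq U_h$ have measure at least $\beta$. Permuting the blocks of $x$ does not change the set of elements above $x$. We may therefore assume that $A$ is invariant under such permutations.

We apply Lemma 1 with $\nu=\nu_h$ and $m=n_{h+1}$, where $(a,b)$ are the halves of a sample of $\nu_{h+1}$. To check (2), suppose that $\nu_h(Z)\le K/r\le M\delta$. Let $z(v)$ be the probability that a block of depth $h$ rooted at $v$ lies in $Z$. The halves are independent given their roots, so (1) yields

$$\Pr[a,b\in Z]=\mathbb E[z(u)z(v)]\le15M^2\eta\delta\le\frac{30CM^2\eta}{m}\le\frac{\beta}{3m}$$

for small $\eta$.

If one half of each block of $y\in U_{h+1}$ can be chosen so that these halves extend to some $x\in A$, then $x<y$. By Lemma 1, the elements of $U_{h+1}$ above some member of $A$ have measure greater than $1-\beta\ge\beta$. By induction and transitivity the same holds in every higher layer. This gives (N) with threshold $\beta$.

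*Taking a power.* Replace each layer by $U_h^N$ with the product measure, and let $x<y$ mean $x_i<y_i$ for all $i$. Choose $\beta\le\gamma/N$ so small that $\beta<\min\{\xi,1-\xi\}$ and

$$(\xi-\beta)(1-\xi-\beta)^j\ge(1-\gamma)\xi(1-\xi)^j\quad\text{for }0\le j<N.$$

In the Yes case, the down-sets $D_i=\{x:x_i\in D\}$ are independent events in every layer, which gives (Y).

In the No case, we show by induction that the $t$-th power satisfies (N) with threshold $t\beta$. If $A\subseteq U_h^t$ has measure at least $t\beta$, then the first coordinates whose fibers in $A$ have measure at least $(t-1)\beta$ form a set of measure at least $\beta$. The same holds for $B$. Choose two comparable first coordinates from these sets, and apply the induction hypothesis to their fibers. ∎

### 2.2 Comparability graphs and bipartite graphs

In case (N), an independent set of the comparability graph is essentially confined to one layer. In case (Y), it can take a slice of each of many layers, with measures summing to almost one. We now let agents compete for these slices.

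**Theorem 3.** *Assume SSEH. For every $\varepsilon>0$ and all sufficiently large $k$, it is NP-hard to approximate Fair $k$-Division within $4-\varepsilon$ on comparability graphs.*

*Proof.* Fix integers $L,m\ge1$ and a rational $\xi\in(0,1)$. Put

$$w_j=\xi(1-\xi)^j,\qquad s=\sum_{j=1}^m w_j=(1-\xi)\big(1-(1-\xi)^m\big).$$

By taking $\xi$ small and then $m$ large, we can make $s$ arbitrarily close to $1$.

*Agents and regions.* Start with one *region* of generation $0$ and height $0$. For $\ell=1,\dots,L$ and each region $R$ of generation $\ell-1$, create $m$ agents of generation $\ell$, numbered $1,\dots,m$. These agents *share* $R$. Each of them, say $a$, also *owns* $m$ new regions $R_{a,1},\dots,R_{a,m}$ of generation $\ell$, with heights $h(R_{a,j})=h(R)+j$. We write $R_{a,0}=R$.

Let $k$ be the total number of agents. Take a poset from Theorem 2 with $H=Lm$, $N=(m+1)k$, and a small $\gamma$ to be chosen last.

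*Items and profits.* The items are the pairs $(R,x)$ with $x\in U_{h(R)}$. The *measure* of such an item is $\mu_{h(R)}(x)$. Order the items by $(R,x)<(R',y)$ if $x<y$, and let $G$ be the comparability graph.

Let $a$ be an agent of generation $\ell$ with number $i$. Its profit for an item is the measure of the item multiplied by

$$\frac{sL}{(L-\ell+1)\,w_i}\ \text{ in }R_{a,0},\qquad \frac L\ell\ \text{ in }R_{a,1},\dots,R_{a,m},\qquad 0\ \text{ elsewhere}.$$

Let $P$ be the largest of these multipliers over all agents. It does not depend on $\gamma$. A common scaling makes the profits integral, and we ignore this scaling.

*Case (Y).* Index the down-sets as $D_{a,j}$, for agents $a$ and $0\le j\le m$. Give agent $a$, with number $i$, the following items.

- From $R_{a,j}$ with $j\ge1$, it gets the elements of $(D_{a,0}\cap\dots\cap D_{a,j-1})\setminus D_{a,j}$.
- From $R_{a,0}$, it gets the elements outside $D_{a,0}$ that lie in $D_{a',0}$ for each of the $i-1$ agents $a'$ of smaller number sharing this region. If the region has an owner, say $R_{a,0}=R_{b,j}$ with $j\ge1$, the elements must also lie in $D_{b,j}$.

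Any two bundles within a region are separated by one of the down-sets, so the bundles are disjoint.

They are also independent. Suppose that $a$ gets $x$ from $R_{a,j}$ and $y$ from $R_{a,j'}$, where $j<j'$. Then $x\notin D_{a,j}$ and $y\in D_{a,j}$, so $x<y$ is impossible. Elements of one region are incomparable.

By (Y), agent $a$ gets measure at least $(1-\gamma)w_i$ from $R_{a,0}$, and at least $(1-\gamma)w_j$ from $R_{a,j}$ for $j\ge1$. Its profit is at least

$$(1-\gamma)\,s\left(\frac{L}{L-\ell+1}+\frac L\ell\right)\ge(1-\gamma)\,s\,\frac{4L}{L+1}. \tag{4}$$

*Case (N).* Suppose that some partial coloring has satisfaction level greater than $1+mP\gamma$. The $m+1$ regions of an agent have distinct heights. By (N), the agent holds measure less than $\gamma$ in all but at most one of them. So every agent gets profit greater than $1$ from a single region.

We claim that for each $\ell=0,\dots,L$, some region of generation $\ell$ has measure at least $\ell/L$ held by its owner, with strict inequality for $\ell\ge1$. For $\ell=0$ there is no owner and nothing to prove.

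Let $R$ be such a region of generation $\ell-1$. The $m$ agents sharing it hold total measure at most $(L-\ell+1)/L$ in $R$. Hence one of them, with number $i$ say, holds at most

$$\frac{w_i}{s}\cdot\frac{L-\ell+1}{L}.$$

Its profit from $R$ is at most $1$. It therefore gets profit greater than $1$ from a region that it owns, and so holds measure greater than $\ell/L$ there. This proves the claim.

For $\ell=L$, the claim gives measure greater than $1$, a contradiction. Thus the optimum in case (N) is at most $1+mP\gamma$.

Choose $L$ large, then $s$ close to $1$, and finally $\gamma$ small. The ratio of (4) to $1+mP\gamma$ then exceeds $4-\varepsilon$. ∎

**Theorem 4.** *Assume SSEH. For every $\varepsilon>0$ and all sufficiently large $k$, it is NP-hard to approximate Fair $k$-Division within $2-\varepsilon$ on bipartite graphs.*

*Proof.* Use the same construction with $L=1$, but merge the $m$ regions owned by each agent into a single region of height $1$. Only two layers are used, so $G$ is bipartite.

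In case (Y), the $m$ slices that an agent took from its own regions are disjoint subsets of $U_1$. They can all be taken from the merged region, and the satisfaction level is at least $2(1-\gamma)s$. The argument for case (N) is unchanged. ∎

### 2.3 Chordal bipartite and planar bipartite graphs

The results of this subsection do not use SSEH. Two of them share the following construction.

A *tree system* in $G$ consists of two families $\mathcal F_1,\mathcal F_2$ of induced trees. Each tree $F$ has at least one edge and a fixed bipartition $(F^+,F^-)$. We require:

1. Trees of the same family are disjoint and have no edges between them.
2. A vertex common to two trees lies on the $+$ side of both.
3. Every tree $F$ has a *marker* $z_F$ that neither lies in nor has a neighbor in a tree of the other family. It lies in $F^+$ if $F\in\mathcal F_1$, and in $F^-$ if $F\in\mathcal F_2$.
4. Some *spare* vertex neither lies in nor has a neighbor in any tree.

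**Lemma 5.** *Given a tree system in $G$, positive integer weights $w(F)$ of total $w^*$, and a target $t\ge0$, one can construct in polynomial time a decision instance of Fair $2$-Division on $G$ with $Q=O(|V|+w^*+t)$. It is a yes-instance if and only if some pairwise disjoint trees have total weight exactly $t$.*

*Proof.* For $F\in\mathcal F_j$ and $v\in F$, give agent $j$ profit $\deg_F(v)$. For both agents, add $w(F)$ to the profit of each marker $z_F$. Let $e_j$ be the number of edges in the trees of $\mathcal F_j$, and set the targets

$$q_1=e_1+t,\qquad q_2=e_2+w^*-t.$$

The spare vertex turns these into the common target $\max\{q_1,q_2\}$: it gets profit $|q_1-q_2|$ for the agent with the smaller target. We disregard this vertex from now on. All other profits are zero.

The degrees of an independent set in $F$ sum to at most $|E(F)|$, with equality only for $F^+$ and $F^-$. Hence $p_1(X_1)+p_2(X_2)\le q_1+q_2$ for every partial coloring.

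If both targets are met, then agent $j$ holds exactly one side of each tree of $\mathcal F_j$, all markers are allocated, and the markers of agent $1$ have weight exactly $t$. Call $F\in\mathcal F_j$ *selected* if agent $j$ holds $F^+$. By condition 3, this happens exactly when $z_F\in X_1$. So the selected trees have weight $t$, and by condition 2 they are disjoint.

Conversely, suppose that disjoint trees of weight $t$ are selected. For $F\in\mathcal F_j$, give agent $j$ the side $F^+$ if $F$ is selected and $F^-$ otherwise. If this side misses $z_F$, give $z_F$ to the other agent. By conditions 1–3 this is a partial coloring, and it meets both targets. ∎

**Theorem 6.** *For every $k\ge2$, the decision version of Fair $k$-Division is strongly NP-complete on chordal bipartite graphs.*

*Proof.* We reduce from Clique, as was done in [9] for bipartite graphs. Let $\Gamma$ have $n$ vertices, and let $2\le\kappa\le n$ be the required clique size.

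Form a complete bipartite graph between vertices $a_v$ for $v\in V(\Gamma)$ and $b_e$ for $e\in E(\Gamma)$. For each incidence $v\in e$, add a path $a_v\,c_{ve}\,d_{ve}\,b_e$. Attach a pendant marker to every $a_v$ and every $b_e$, and add an isolated spare vertex.

This graph is bipartite. A cycle through $c_{ve}$ or $d_{ve}$ contains the whole added path, whose ends are adjacent. Every other cycle lies in the complete bipartite part. So all induced cycles have length four.

For each $v$, let $F_v\in\mathcal F_1$ be the star formed by $a_v$, its marker and the vertices $c_{ve}$, with the leaves on the $+$ side. For each $e=uv$, let $F_e\in\mathcal F_2$ consist of the path $c_{ue}d_{ue}b_ed_{ve}c_{ve}$ and the marker of $b_e$, with $b_e$ on the $+$ side. This is a tree system, and $F_v$ meets $F_e$ exactly when $v\in e$.

Put $w(F_v)=1$, $w(F_e)=n+1$ and $t=(n+1)\binom\kappa2+n-\kappa$. Disjoint trees of weight $t$ correspond to $n-\kappa$ vertices together with $\binom\kappa2$ edges avoiding them. These exist exactly when $\Gamma$ has a clique of size $\kappa$. Lemma 5 completes the reduction, and all numbers are polynomially bounded. ∎

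**Theorem 7.** *Unless FPT = W[1], Fair $2$-Division has no pseudo-polynomial algorithm, and hence no FPTAS, on square grids.*

*Proof.* We reduce from Clique with parameter $\kappa\ge2$, on a graph $\Gamma$ with vertex set $[n]$.

For $a,b\in[\kappa]$, let $S_{ab}=\{(i,i):i\in[n]\}$ if $a=b$, and $S_{ab}=\{(i,j):ij\in E(\Gamma)\}$ otherwise. A clique of size $\kappa$ exists exactly when one can choose $(i_{ab},j_{ab})\in S_{ab}$ so that $i_{ab}$ depends only on $a$ and $j_{ab}$ depends only on $b$. This is the usual grid tiling formulation.

*Segments.* Put $M=(n+1)^2$ and $L=3n+1$. We define classes of closed segments.

- For each $(a,b)$, one class has, for each $(i,j)\in S_{ab}$, the vertical segment
$$\{bM+i(n+1)+j\}\times[\,aL+2j+1,\ (a+1)L+2j-1\,].$$
- For each $(a,b)$ with $b<\kappa$, one class has, for each $\tau\in[n]$, the horizontal segment
$$[\,bM+(\tau+1)(n+1),\ (b+1)M+\tau(n+1)\,]\times\{aL+2n+\tau\}.$$
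- For each $(a,b)$ with $a<\kappa$, one class has, for each $\tau\in[n]$, the horizontal segment
$$[\,bM+1,\ (b+1)M-1\,]\times\{(a+1)L+2\tau\}.$$

Parallel segments are pairwise disjoint. Suppose that one vertical segment is chosen for each $(a,b)$. A segment of the second kind avoids all chosen ones exactly when $i_{ab}\le\tau\le i_{a,b+1}$. A segment of the third kind does so exactly when $j_{ab}\le\tau\le j_{a+1,b}$.

Thus the choice extends to disjoint representatives of all classes exactly when $i_{ab}$ is nondecreasing in $b$ and $j_{ab}$ is nondecreasing in $a$.

Give each vertical segment the number

$$u=i\,(\mathbf 1_{b=\kappa}-\mathbf 1_{b=1})+j\,(\mathbf 1_{a=\kappa}-\mathbf 1_{a=1}),$$

and give each horizontal segment $u=0$. For disjoint representatives, the sum of $u$ is zero exactly when all these nondecreasing sequences are constant. So a clique exists exactly when there are disjoint representatives with $\sum u=0$.

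*Weights.* Number the classes $1,\dots,r$, where $r<3\kappa^2$. Put $A=r2^r$ and $B=2nr+1$. A segment in class $c$ gets weight

$$w=B(A+2^{c-1})+u,$$

and the target is $t=B(rA+2^r-1)$.

Since $|u|\le2n$, all weights lie between $BA$ and $B(A+2^r)$. A set of weight $t$ therefore has exactly $r$ segments. For such a set $|\sum u|<B$, so reduction modulo $B$ gives $\sum u=0$. Its $r$ powers of two then sum to $2^r-1$. They are distinct, since otherwise their sum would have fewer than $r$ ones in binary.

Hence a set has weight $t$ exactly when it has one segment in every class and $\sum u=0$.

*The grid.* Multiply all coordinates by $6$, and regard the segments as paths in a square grid large enough to contain a spare vertex. Let $\mathcal F_1$ be the horizontal paths and $\mathcal F_2$ the vertical ones. The $+$ sides consist of the points with even coordinate sum. Put the marker at distance $2$ from an end of a horizontal path, and at distance $3$ from an end of a vertical path. This is a tree system.

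Lemma 5 gives an instance with $(\kappa n)^{O(1)}$ vertices and $Q\le2^{O(\kappa^2)}n^{O(1)}$. A pseudo-polynomial algorithm would thus solve Clique in time $2^{O(\kappa^2)}n^{O(1)}$. ∎

**Theorem 8.** *For every $k\ge3$, the decision version of Fair $k$-Division is strongly NP-complete on planar bipartite graphs.*

*Proof.* It is NP-complete to decide whether a precoloring of some vertices of a planar bipartite graph extends to a proper $3$-coloring [16]. Given such a graph on $n$ vertices, add $2n$ isolated vertices. Let $p_j(v)=0$ if $v$ is precolored with a color other than $j$, and $p_j(v)=1$ otherwise.

Level $n$ requires that all $3n$ items go to agents who value them, which gives an extension. Conversely, the isolated vertices fill up the color classes of any extension to size $n$. ∎

A minor-closed class of unbounded treewidth contains all planar graphs [22]. Together with the bounded treewidth algorithm of [9], this gives the following.

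**Corollary 9.** *Assume FPT $\ne$ W[1], and let $k\ge2$. Fair $k$-Division is pseudo-polynomial on the bipartite members of a minor-closed class if and only if the class has bounded treewidth.*

## 3 A pseudo-polynomial algorithm for interval bigraphs

The remaining class from [9] yields to a sweep of the kind used for graphs of bounded thinness [5].

**Proposition 10.** *For every $k$, Fair $k$-Division is solvable in time $O(n^{2k+1}(Q+1)^k)$ on an $n$-vertex interval bigraph given with its intervals.*

*Proof.* Process the vertices by nondecreasing left endpoint. A state records the $k$ current profits. For each agent and each side of the bipartition, it also records the largest right endpoint among the agent's vertices on that side, or $-\infty$ if there are none.

The next vertex can be given to an agent exactly when its left endpoint exceeds that agent's record for the opposite side. So the reachable states can be updated with at most $k+1$ transitions each. There are $n$ steps and at most $(n+1)^{2k}(Q+1)^k$ states per step. ∎

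## 4 Approximation

We now match the bounds of Section 2.2. The rounding step is a short application of the following theorem.

**Theorem 11** (Marcus, Spielman and Srivastava [19, Theorem 1.4]). *Let $u_1,\dots,u_m$ be independent random vectors in $\mathbb C^d$ with finite support. Suppose that $\sum_i\mathbb E\,u_iu_i^*=\mathrm{Id}$ and that $\mathbb E\|u_i\|^2\le\theta$ for all $i$. Then $\|\sum_iu_iu_i^*\|\le(1+\sqrt\theta)^2$ with positive probability.*

We use it with $\theta=1$. It is then enough that $\sum_i\mathbb E\,u_iu_i^*\preceq\mathrm{Id}$, because the spectral decomposition of the difference supplies further deterministic vectors of norm at most $1$.

**Lemma 12.** *Let $x_{i,I}\ge0$ be given for agents $i$ and sets $I\subseteq V$, with*

$$\sum_I x_{i,I}\le1\ \text{ for all }i,\qquad \sum_i\sum_{I\ni v}x_{i,I}\le1\ \text{ for all }v. \tag{5}$$

*Suppose that $t_i=\sum_Ix_{i,I}\,p_i(I)>0$ for all $i$. Then there are sets $I_i$ with $x_{i,I_i}>0$, and shares $y_{iv}\ge0$ for $v\in I_i$, such that*

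$$\sum_{i:\,v\in I_i}y_{iv}=1\ \text{ for all }v\in\bigcup_iI_i,\qquad \sum_{v\in I_i}p_i(v)\,y_{iv}\ge\frac{t_i}4\ \text{ for all }i. \tag{6}$$

*Proof.* Discard the pairs $(i,I)$ with $p_i(I)=0$. Let $a_{i,I}\in\mathbb R^V$ have entries $\sqrt{p_i(v)}$ on $I$ and zero elsewhere, so that $\|a_{i,I}\|^2=p_i(I)$. Independently for each $i$, choose $I_i=I$ with probability $x_{i,I}\,p_i(I)/t_i$, and put

$$u_i=\frac{\sqrt{t_i}}{p_i(I_i)}\,a_{i,I_i}.$$

Then

$$\mathbb E\,u_iu_i^{\mathsf T}=\sum_Ix_{i,I}\,\frac{a_{i,I}\,a_{i,I}^{\mathsf T}}{\|a_{i,I}\|^2}\preceq\sum_Ix_{i,I}\,\mathrm{Diag}(\mathbf 1_I).$$

By (5), these matrices sum to at most $\mathrm{Id}$. Taking the trace of the equality gives $\mathbb E\|u_i\|^2\le1$. By Theorem 11, some choice of the sets $I_i$ has $\|\sum_iu_iu_i^{\mathsf T}\|\le4$. Fix this choice.

If (6) has no solution, linear programming duality gives $\lambda_i\ge0$ with

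$$\sum_v\pi_v<\frac14\sum_i\lambda_it_i,\qquad\text{where }\pi_v=\max_{i:\,v\in I_i}\lambda_i\,p_i(v).$$

Here an empty maximum is zero. Let $f_v=\sqrt{\pi_v}$. Then $\langle f,a_{i,I_i}\rangle\ge\sqrt{\lambda_i}\,p_i(I_i)$, and therefore

$$\sum_i\lambda_it_i\le\sum_i\langle f,u_i\rangle^2\le4\|f\|^2=4\sum_v\pi_v,$$

a contradiction. ∎

We need no algorithmic version of Theorem 11, since for constant $k$ the sets $I_i$ can be found by enumeration.

**Theorem 13.** *Let $\rho\ge1$ be a constant, and suppose that WIS has a $\rho$-approximation on a graph class $\mathcal G$. For every $k$ and $\varepsilon>0$, Fair $k$-Division has a $(4\rho+\varepsilon)$-approximation on $\mathcal G$.*

*Proof.* Choose a rational $\zeta<1/\rho$ and a positive integer $b$ with

$$\frac\zeta4-\frac kb\ge\frac1{4\rho+\varepsilon}.$$

We give a procedure that, for every positive integer $T$ not exceeding the optimum, finds a solution of level at least $T/(4\rho+\varepsilon)$. Binary search over $\{0,\dots,Q\}$ then finds a successful $T$ such that $T=Q$ or $T+1$ is unsuccessful. This $T$ is at least the optimum.

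So let $(X_1,\dots,X_k)$ have level at least $T$.

*Step 1: large items.* Call $v$ *large for $i$* if $p_i(v)\ge T/b$. If $X_i$ has at least $b$ items large for $i$, let $Y_i$ consist of $b$ of them. Otherwise let $Y_i$ consist of all of them. We enumerate all partial colorings with at most $b$ items per agent, and analyze the iteration that guesses $(Y_1,\dots,Y_k)$. Iterations in which a later step fails are discarded.

Put $T_i=T-p_i(Y_i)$. Agents with $T_i\le0$ are finished, and we stop if all are. For each remaining agent, let $V_i$ be the set of items that are not large for $i$, lie in no $Y_j$, and have no neighbor in $Y_i$. The sets $X_i'=X_i\setminus Y_i$ are disjoint and independent, with $X'_i\subseteq V_i$ and $p_i(X_i')\ge T_i$.

*Step 2: a fractional solution.* Consider variables $x_{i,I}\ge0$ for the remaining agents $i$ and independent sets $I\subseteq V_i$. We maximize $z$ subject to (5) and $\sum_Ix_{i,I}\,p_i(I)\ge zT_i$. The dual program minimizes $\sum_i\alpha_i+\pi(V)$ subject to

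$$\alpha,\lambda,\pi\ge0,\qquad\sum_i\lambda_iT_i=1,\qquad\alpha_i\ge\lambda_ip_i(I)-\pi(I)\ \text{ for all }i,I. \tag{7}$$

Add the constraint $\sum_i\alpha_i+\pi(V)\le\zeta$. We run the ellipsoid method with an approximate separation oracle, in the manner of [6].

Given a point, first check the constraints that do not involve a set $I$. If they hold, run the WIS algorithm for each $i$, with weights $\max\{\lambda_ip_i(v)-\pi_v,0\}$ on $V_i$ and zero elsewhere. Remove the vertices of weight zero from its output. One of the resulting sets violates (7), since otherwise

$$\sum_i\alpha_i+\pi(V)\ge\frac1\rho\sum_i\big(\lambda_iT_i-\pi(X_i')\big)+\pi(V)\ge\frac1\rho>\zeta.$$

Thus every point is separated. In polynomial time, the ellipsoid method produces an infeasible subsystem of polynomial size [14]. By duality, the primal program restricted to the corresponding variables has value greater than $\zeta$. Solving it gives a solution of (5) with polynomial support and $t_i\ge\zeta T_i$.

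*Step 3: rounding.* Try all choices of one set $I_i$ per agent from the support. There are polynomially many, and by Lemma 12 the system (6) is feasible for one of them. Compute a vertex of its polytope.

We finish with the standard counting argument for assignment polytopes (cf. [17]). The vertex has at most $|\bigcup_iI_i|+k$ positive entries, and each item accounts for at least one. So at most $k$ items are split between agents. Discard these, and give each remaining agent $i$ the set $Y_i$ together with all $v$ that have $y_{iv}=1$. Finished agents keep $Y_i$.

The bundles are disjoint and independent. Each remaining agent has profit at least

$$p_i(Y_i)+\frac{\zeta T_i}4-\frac{kT}b\ge\Big(\frac\zeta4-\frac kb\Big)T\ge\frac{T}{4\rho+\varepsilon}.\qquad∎$$

**Proposition 14.** *For every $k$ and $\varepsilon>0$, Fair $k$-Division has a $(2+\varepsilon)$-approximation on bipartite graphs.*

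*Proof.* In an optimal solution, each agent gets at least half of its profit from one side of the bipartition. Try all $2^k$ choices of sides, and set each agent's profits on the other side to zero. No agent now values two adjacent items. Apply the FPTAS for edgeless conflict graphs [9], and remove from each bundle the items of profit zero. ∎

Theorems 3, 4 and 13 and Proposition 14 together prove the Main Theorem.

## 5 Conclusions

On every graph class, passing from one agent to any fixed number of agents costs at most a factor $4+\varepsilon$ in the approximation ratio. Under SSEH, comparability graphs force the factor $4$, while the threshold for bipartite graphs is $2$.

Three questions remain. First, our approximation lower bounds rest on SSEH, and we have not derived them from P $\ne$ NP alone. Second, they are tight only as $k$ grows, so the best ratio for a given small $k$ is open. Third, Theorem 7 excludes pseudo-polynomial algorithms for two agents on planar bipartite graphs, but it does not decide whether that case is strongly NP-hard.

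## References

1. Y. Azar, D. Panigrahi, and O. Vardi. Approximation barriers for Directed Steiner Tree, Santa Claus, and unrelated machine makespan. arXiv:2612.30711, 2026.
2. N. Bansal and S. Khot. Optimal long code test with one free bit. *FOCS*, 2009.
3. N. Bansal and M. Sviridenko. The Santa Claus problem. *STOC*, 2006.
4. A. Bazzi and A. Norouzi-Fard. Towards tight lower bounds for scheduling problems. *ESA*, 2015.
5. F. Bonomo and D. de Estrada. On the thinness and proper thinness of a graph. *Discrete Applied Mathematics* 261, 2019.
6. R. Carr and S. Vempala. Randomized metarounding. *Random Structures & Algorithms* 20, 2002.
7. D. Chakrabarty, J. Chuzhoy, and S. Khanna. On allocating goods to maximize fairness. *FOCS*, 2009.
8. C. Chekuri, J. Vondrák, and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*, 2010.
9. N. Chiarelli, M. Krnc, M. Milanič, U. Pferschy, N. Pivač, and J. Schauer. Fair allocation of indivisible items with conflict graphs. *Algorithmica* 85, 2023. arXiv:2003.11313.
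10. N. Chiarelli, M. Krnc, M. Milanič, U. Pferschy, and J. Schauer. Fair allocation algorithms for indivisible items under structured conflict constraints. arXiv:2308.09399, 2023.
11. I. Doron-Arad and H. Shachnai. Tight bounds for budgeted maximum weight independent set in bipartite and perfect graphs. *Discrete Applied Mathematics*, 2025.
12. S. Equbal, R. Gurjar, A. Igarashi, Y. Kumar, P. Manurangsi, S. Nath, R. Saxena, R. Vaish, and H. Yoneda. Fair allocation under conflict constraints. arXiv:2605.09930, 2026.
13. C. Groenland, T. Kaiser, O. Treffers, and M. Wales. Graphs of low average degree without independent transversals. *Journal of Graph Theory* 102, 2023.
14. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
15. H. Hummel and M. L. Hetland. Fair allocation of conflicting items. arXiv:2104.06280, 2021.
16. J. Kratochvíl. Precoloring extension with fixed color bound. *Acta Mathematica Universitatis Comenianae* 62, 1993.
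17. J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming* 46, 1990.
18. P. Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. *Algorithms* 11, 2018.
19. A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem. *Annals of Mathematics* 182, 2015.
20. P. Raghavendra and D. Steurer. Graph expansion and the Unique Games Conjecture. *STOC*, 2010.
21. P. Raghavendra, D. Steurer, and M. Tulsiani. Reductions between expansion problems. *CCC*, 2012.
22. N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *Journal of Combinatorial Theory, Series B* 41, 1986.
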